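# Weak proregularity beyond bounded prisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli proved that the ideal $I+(p)$ of a bounded prism $(A,I)$ is weakly proregular. We replace boundedness by a strictly weaker condition that is necessary and sufficient, show that this condition can fail, and give a sharp finite test that implies it. For perfect prisms and perfectoid rings we also remove the restriction on the ideal: every finitely generated ideal in every flat, finitely presented algebra over such a ring is weakly proregular. Over the ring itself, the Koszul transition maps vanish in an explicit universal range, which is optimal. Finally, we answer a question of Disegni left open in Yekutieli's paper.

## 1. Introduction

Rings are commutative and $p$ is a prime. For a sequence $f=(f_1,\dots,f_r)$ in a ring $A$, put $f^n=(f_1^n,\dots,f_r^n)$. Let $K(f^n;M)$ be the Koszul complex with coefficients in $M$, with exterior generators $e_1,\dots,e_r$ and homology $H_i(f^n;M)$. For $m\ge n$, the transition map $K(f^m;M)\to K(f^n;M)$ is induced by $e_j\mapsto f_j^{m-n}e_j$.

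The sequence $f$ is *weakly proregular* (WPR) if for each $i\ge1$ the tower $\{H_i(f^n;A)\}_n$ is *pro-zero*: for every $n$, some transition map into level $n$ vanishes. This depends only on the radical of the ideal $(f)$ [PSY, Cor. 6.2], so one speaks of WPR ideals. The property can be checked on a finite cover of $\operatorname{Spec}A$ by principal open sets. It is exactly the condition under which the Čech complex computes the derived functors of torsion and of adic completion; see [Ye, §3].

A *prism* [BS] is a $\delta$-ring $A$, with Frobenius lift $\phi$, together with an effective Cartier ideal $I$, such that $A$ is derived $(p,I)$-complete and $p\in I+\phi(I)A$. It is *bounded* if $A/I$ has bounded $p$-power torsion, and *perfect* if $\phi$ is bijective. Unbounded prisms do occur in practice [Bh, §3.1].

### Previous results

Grothendieck proved that every ideal of a noetherian ring is WPR. Yekutieli's main theorem [Ye, Thm. 7.3] says that $I+(p)$ is WPR for every bounded prism. It rests on [Ye, Thm. 0.5]: a pair $(g,h)$ is WPR if $g$ is a nonzerodivisor and $A/gA$ has bounded $h$-torsion.

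Under the same boundedness hypothesis, Schenzel [Sc1] proved that $(I,p)$ is *proregular*, meaning that $\{H_1(p^n;A/I^n)\}_n$ is pro-zero. He also allowed a regular sequence in place of $g$. Corollary 1.3 of [Sc2] asserts that proregularity conversely implies boundedness. That implication is incorrect; see Remark 2.1 and Theorem B(3).

Gabber and Ramero [GR, §16.4] proved that a finite sequence in a perfectoid ring is WPR if its members have compatible $p$-power roots. This covers perfect $\mathbb F_p$-algebras, and finitely generated ideals containing $p$ in perfectoid rings. See [BIM, Ha] for related results and applications.

### New results

For a prism $(A,I)$ and $m\ge1$, define
$$\nu(m)=\max\{\,l\in\{0,\dots,m\} : p^{m-l}(I^m:p^m)\subseteq I\,\}.$$
For a bounded prism, $\nu(m)=m-O(1)$. Much less than this is needed.

**Theorem A (exact criterion).** *Let $(A,I)$ be any prism.*

1. *The ideal $I+(p)$ is WPR if and only if $\nu(m)\to\infty$.*
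2. *For a finite sequence $f$ in $A$, the ideal $I+(f)$ is WPR if and only if, for all $i,n\ge1$, there is $m\ge n$ such that $H_i(f^m;A/I^m)\to H_i(f^n;A/I)$ is zero. In particular, it is WPR whenever $f$ is WPR in $A/I$.*

For integers $a,b\ge0$ and $m,n\ge1$, consider the single inclusion
$$T(a,b;m,n):\qquad p^aI^b\,(I^n:p^m)\subseteq I^n .$$
A prism is bounded exactly when it satisfies $T(l,0;l+1,1)$ for some $l$. So Yekutieli's theorem is also the case $b=0$, $n=1$ of part (1) below.

**Theorem B (sharpness).**

1. *If $\frac am+\frac bn<1$, then $I+(p)$ is WPR in every prism satisfying $T(a,b;m,n)$.*
2. *If $\frac am+\frac bn\ge1$, there is a prism satisfying $T(a,b;m,n)$ in which $I+(p)$ is not WPR.*
3. *Let $\gamma:\mathbb Z_{\ge1}\to\mathbb Z_{\ge1}$ tend to infinity. There is a prism in which $I+(p)$ is WPR, $\nu\le\gamma$, and $A/gA$ has unbounded $h$-torsion for every pair $g,h$ with $\sqrt{(g,h)}=\sqrt{I+(p)}$.*

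*In (2) and (3), $A$ can be taken to be a $p$-torsion-free domain.*

Thus Theorem A applies to prisms that [Ye, Thm. 0.5] cannot reach with any choice of generators.

The next theorem concerns all finitely generated ideals. A ring map $R\to R'$ is *pure* if $M\to M\otimes_RR'$ is injective for every $R$-module $M$.

**Theorem C (all ideals).** *Let $R$ be a perfectoid ring, the underlying ring of a perfect prism, or more generally any ring with a pure map to a perfectoid ring.*

1. *For every sequence $f$ of $r$ elements of $R$, all $i\ge1$ and all $m\ge n\ge1$,*
$$H_i(f^m;R)\to H_i(f^n;R)\quad\text{is zero whenever}\quad im>rn .$$
2. *Every finitely generated ideal in every flat, finitely presented $R$-algebra is WPR.*

*The bound in (1) is optimal. If $p\equiv1\pmod r$, $1\le i\le r$, $m\ge n$ and $im\le rn$, then the map is nonzero for some sequence in some perfect $\mathbb F_p$-algebra.*

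Unlike in [GR], the elements need not have roots and the ideal need not contain $p$. To my knowledge, part (2) is new even in characteristic $p$. Corollary 4.3 gives a consequence for non-perfect prisms.

Disegni asked [Ye, Rem. 5.20, (Q3)]: if $\mathfrak a$ is WPR in $A$, and the finitely generated ideal $\mathfrak b$ has WPR image in $A/\mathfrak a$, must $\mathfrak a+\mathfrak b$ be WPR?

**Theorem D.** *The answer is yes if $\mathfrak a$ is an effective Cartier ideal or is generated by a regular sequence. It is no in general, even when $\mathfrak a=I+(p)$ in a bounded prism and $\mathfrak b$ is generated by a nonzerodivisor on $A/\mathfrak a$.*

## 2. The criterion and the finite test

The proofs in this section work for any ring $A$ with an effective Cartier ideal $I$.

**Proof of Theorem A.** We first prove (2). Both conditions can be checked on a finite principal open cover, so assume $I=(d)$ with $d$ a nonzerodivisor. The maps
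$$K(d^n,f^n;A)\to K(f^n;A/d^n)$$
are quasi-isomorphisms compatible with the transition maps.

Fix $i\ge1$ and write $H(n,k)=H_i(f^n;A/d^k)$. This is an inverse system in both indices. Consider the statements

> $(P_k)$: for each $n$ there is $m\ge\max(n,k)$ such that $H(m,m)\to H(n,k)$ is zero.

We must show that $\{H(n,n)\}_n$ is pro-zero if and only if $(P_1)$ holds. If the tower is pro-zero, then $(P_1)$ holds. If all $(P_k)$ hold, then the tower is pro-zero. So it suffices to deduce $(P_{k+1})$ from $(P_1)$ and $(P_k)$.

Given $n$, choose $m$ as in $(P_k)$. The exact sequence $0\to A/d^m\xrightarrow{d}A/d^{m+1}\to A/d\to0$ gives a commutative diagram with exact top row:
$$\begin{array}{ccccc}
H(m,m)&\xrightarrow{\ d\ }&H(m,m+1)&\longrightarrow&H(m,1)\\
\downarrow{\scriptstyle 0}&&\downarrow&&\\
H(n,k)&\xrightarrow{\ d\ }&H(n,k+1).&&
\end{array}$$
By $(P_1)$, choose $m'>m$ such that $H(m',m')\to H(m,1)$ is zero. The image of $H(m',m')$ in $H(m,m+1)$ then comes from $H(m,m)$, so it dies in $H(n,k+1)$. This proves $(P_{k+1})$.

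The last assertion of (2) holds because the map in question factors through $H_i(f^m;A/I)$.

For (1), take $f=(p)$. We have $H_1(p^m;A/I^m)=(I^m:p^m)/I^m$, and the map to $H_1(p^n;A/I)$ is multiplication by $p^{m-n}$. It vanishes exactly when $n\le\nu(m)$. Its vanishing persists when $m$ increases, so $\nu$ is nondecreasing. Now (1) follows from (2). ∎

Since $I$ is invertible, for $0\le l\le M$ we have
$$\nu(M)\ge l\iff T(M-l,M-1;M,M).\tag{2.1}$$

**Proof of Theorem B(1).** Let $k\ge1$, $c=\max(a,b)$ and $M=k(1+nc)$. We show that $\nu(M)\ge k$, which suffices by Theorem A.

The hypothesis and this conclusion are local, so assume $I=(d)$. Put $E=A[1/d]/A$. The elements of $E$ killed by $p^m$ and $d^n$ are the classes of $y/d^n$ with $y\in(I^n:p^m)$. Hence $T(a,b;m,n)$ says
$$p^mz=d^nz=0\ \Longrightarrow\ p^ad^bz=0\qquad(z\in E).\tag{2.2}$$

Suppose $\nu(M)<k$. By (2.1), there is $x\in E$ with $p^Mx=d^Mx=0$ and $p^{M-k}d^{M-1}x\ne0$. Set
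$$\Sigma=\{(i,j)\in\mathbb Z_{\ge0}^2:p^id^jx\ne0\}\subseteq[0,M-1]^2 .$$
If $(i,j)\in\Sigma$ with $i\ge a$ and $j\ge b$, apply (2.2) to $z=p^{i-a}d^{j-b}x$. It shows that $\Sigma$ contains one of
$$(i-a+m,\ j-b),\qquad(i-a,\ j-b+n).$$
Either step lowers each coordinate by at most $c$. Either step raises the weight $i/m+j/n$ by $1-a/m-b/n\ge 1/(mn)$.

Start at $(M-k,M-1)\in\Sigma$. Both coordinates are at least $knc$, so we can take $kn$ steps. These raise the weight by at least $k/m$. But inside $[0,M-1]^2$ the weight can rise from this starting point by at most $(k-1)/m$, a contradiction. ∎

**Remark 2.1.** Here is an elementary counterexample to the implication (ii)$\Rightarrow$(i) of [Sc2, Cor. 1.3]. Take $A=\prod_{k\ge1}\mathbb Z_p$ and the nonzerodivisor $d=(p^k)_k$. Then $A/d$ has unbounded $p$-torsion. If $p^{2n}y\in(d^{2n})$, the $k$-th component of $p^ny$ has valuation at least $2nk-n\ge nk$. So $p^ny\in(d^n)$, and $\{H_1(p^n;A/d^n)\}_n$ is pro-zero.

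## 3. Prisms with prescribed torsion

Let $\mathfrak S=\mathbb Z_p[[u]]$ with $\phi(u)=u^p$. Put $t=p-u$ and $\mathfrak m=(p,t)$. Since $\phi(t)\equiv p(1-p^{p-1})\pmod t$, we have $p\in(t,\phi(t))$. Therefore $(A,tA)$ is a prism for every derived $(p,t)$-complete, $t$-torsion-free $\delta$-$\mathfrak S$-algebra $A$.

**Lemma 3.1.** *Let $(N_k)_{k\ge1}$ be $\mathfrak S$-modules of finite length. There is a prism $(A,tA)$, with $A$ a domain containing $\mathfrak S$, having the following properties.*

*(a) It satisfies $T(a,b;m,n)$ if and only if $p^at^bN_k\subseteq(p^m,t^n)N_k$ for all $k$.*

*(b) Suppose $\sqrt{(g,h)}=\sqrt{\mathfrak mA}$ and $A/gA$ has bounded $h$-torsion. Then there are $g_0\in\mathfrak m$ and $s\ge0$ such that $\mathfrak m^sN_k\subseteq g_0N_k$ for all $k$.*

*Proof.* Let $N_k^\vee$ be the Matlis dual, and put $Q=\prod_kN_k^\vee$. Taking a product of surjections from nonzero finite free modules, we get a surjection $\pi:\prod_{j\ge1}\mathfrak S\to Q$. Let
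$$B=\varprojlim_s\mathfrak S[[x_1,\dots,x_s]],\qquad\phi(x_j)=x_j^p,$$
where each transition map sends the last variable to $0$. Then $B$ is a $p$-torsion-free domain and a $\delta$-ring. As an $\mathfrak S$-module, it is a product of copies of $\mathfrak S$ indexed by the monomials.

For $y\in B$, let $y_0\in\mathfrak S$ be its constant term and $y_1\in\prod_j\mathfrak S$ its vector of linear coefficients. Put $D(y)=\pi(y_1)$. The map $D:B\to Q$ is $\mathfrak S$-linear and surjective, and it satisfies
$$D(yz)=y_0D(z)+z_0D(y),\qquad D(\delta y)=-y_0^{p-1}D(y).$$
The second identity holds because $\delta y=(\phi(y)-y^p)/p$ and $\phi(y)$ has no linear terms.

Thus $A=\ker D$ is a $\delta$-$\mathfrak S$-subalgebra of $B$. The sequence
$$0\to A\to B\to Q\to0$$
is an exact sequence of $A$-modules, where $A$ acts on $Q$ through the constant term. Both $B$ and $Q$ are products of finite $\mathfrak S$-modules, so they are derived $(p,t)$-complete. Hence so is $A$, and $(A,tA)$ is a prism.

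For $0\ne g\in A$, the snake lemma gives an exact sequence of $A$-modules
$$0\to\prod_k(N_k/g_0N_k)^\vee\to A/gA\to B/gB.\tag{3.1}$$
Take $g=t^n$. Since $B/t^nB$ is $p$-torsion-free, taking $p^m$-torsion gives
$$(t^nA:p^m)/t^nA\ \cong\ \prod_k\bigl(N_k/(p^m,t^n)N_k\bigr)^\vee .$$
Matlis duality preserves annihilators, so (a) follows.

In (b), taking constant terms gives $\sqrt{(g_0,h_0)}=\mathfrak m$. In particular $0\ne g_0\in\mathfrak m$. Each $(N_k/g_0N_k)^\vee$ has finite length, so by (3.1) it embeds in the $h$-power torsion of $A/gA$. Hence a single power $h_0^l$ kills all these modules. Choose $s$ with $\mathfrak m^s\subseteq(g_0,h_0^l)$. ∎

For this prism, (2.1) becomes
$$\nu(M)\ge l\iff p^{M-l}t^{M-1}N_k\subseteq(p^M,t^M)N_k\ \text{ for all }k.\tag{3.2}$$
We will use the following consequence.

> $(*)$ If some $N_k$ equals $J/J'$, for ideals $J'\subseteq J\subseteq\mathfrak S$ with $p^c\in J$ and $J'\subseteq\mathfrak m^{2M}$, then $\nu(M)\le c$.

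Indeed, $\mathfrak m^{2M}\subseteq(p^M,t^M)$. If $\nu(M)\ge c+1$, then (3.2) applied to the class of $p^c$ gives $p^{M-1}t^{M-1}\in(p^M,t^M)$, which is false.

**Proof of Theorem B(2).** Put $w=p^at^b$ and $\mathfrak q=(p^m,t^n)$. Since $an+bm\ge mn$, we have
$$w^{mn}=(p^m)^{an}(t^n)^{bm}\in\mathfrak q^{mn}.$$
Therefore $J=(\mathfrak q+(w))^{mn-1}$ satisfies $wJ\subseteq\mathfrak qJ$.

Apply Lemma 3.1 to $N_k=J/\mathfrak m^kJ$. The resulting prism satisfies $T(a,b;m,n)$. The ideal $J$ contains some power $p^c$, so $(*)$ with $k=2M$ gives $\nu(M)\le c$ for every $M$. By Theorem A, $I+(p)$ is not WPR. ∎

**Proof of Theorem B(3).** Each fibre of $\gamma$ is finite. So we can choose integers $c_k\ge2k$ such that $c_k\ge2M$ whenever $\gamma(M)=k$. Apply Lemma 3.1 to $N_k=\mathfrak m^k/\mathfrak m^{c_k}$. Then $(*)$ with $k=\gamma(M)$ gives $\nu(M)\le\gamma(M)$.

Next fix $l\ge1$, and choose $M>l$ with $M>c_k$ for all $k<l$. We check the right side of (3.2). For $k<l$, we have $t^{M-1}N_k=0$. For $k\ge l$, the ideal $p^{M-l}t^{M-1}\mathfrak m^k$ is generated by the monomials
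$$p^{M-l+j}\,t^{M-1+k-j}\qquad(0\le j\le k).$$
Such a monomial is divisible by $t^M$ if $j<k$, and by $p^M$ if $j=k$. Its total degree is at least $M+k$, so it lies in $(p^M,t^M)\mathfrak m^k$. Hence $\nu(M)\ge l$. By Theorem A, $I+(p)$ is WPR.

Finally, suppose there were a pair $g,h$ as in Lemma 3.1(b). For $k>s$ we would get
$$\mathfrak m^{k+s}\subseteq(g_0)+\mathfrak m^{c_k}\subseteq(g_0)+\mathfrak m^{k+s+1}.$$
By Nakayama's lemma, $\mathfrak m^{k+s}\subseteq(g_0)$. This is impossible, since $g_0\in\mathfrak m$ and $\dim\mathfrak S=2$. ∎

## 4. All finitely generated ideals

### 4.1 Reduction to perfectoid rings

**Lemma 4.1.** *Let $(A,I)$ be a prism whose Frobenius splits: there is an additive map $\psi:A\to A$ with $\psi(1)=1$ and $\psi(\phi(x)y)=x\psi(y)$. Then $A$ has a pure map to a perfectoid ring. This applies to perfect prisms, with $\psi=\phi^{-1}$.*

*Proof.* The map $\phi$ is injective, so $A$ is $p$-torsion-free [BS, Lem. 2.28]. Being derived $p$-complete, it is then $p$-adically complete.

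Put $A_\infty=\varinjlim_\phi A$. The maps $\psi^k$ on the successive terms define an $A$-linear retraction $A_\infty\to A$. Let $R'$ be the $p$-adic completion of $A_\infty\otimes_{\mathbb Z}\mathbb Z[p^{1/p^\infty}]$. The second factor has a $\mathbb Z$-basis containing $1$, and $A$ is complete. So $A\to R'$ has an $A$-linear retraction, and is therefore pure.

The ring $R'$ is $p$-torsion-free, and $R'/p\cong(A_\infty/p)[y^{1/p^\infty}]/(y)$ with $A_\infty/p$ perfect. Hence Frobenius $R'/p^{1/p}\to R'/p$ is bijective, and $R'$ is perfectoid by [BMS, Lem. 3.10]. ∎

Let $R\to R'$ be pure and let $K$ be any complex of $R$-modules. Then $H_i(K)\to H_i(K\otimes_RR')$ is injective, because $H_i(K)\subseteq\operatorname{coker}(K_{i+1}\to K_i)$ and cokernels commute with base change. So in Theorem C(1) and (2) we may assume that $R$ is perfectoid.

We use two known facts.

* **(P1)** Perfectoid rings are reduced [CS, §2.1.3].
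* **(P2)** For every perfectoid ring $R$, there is a cosimplicial $R$-algebra $R^\bullet$ with perfectoid terms such that $R^0$ is a product of valuation rings and $0\to R\to R^0\to R^1\to\cdots$ is exact.

Fact (P2) is the arc descent theorem of Bhatt and Scholze. One takes the $p$-completed Čech nerve of an arc cover by a product of perfectoid valuation rings. See [BS, Rem. 8.9 and Prop. 8.10], and [CS, Prop. 2.1.11] for the stability of perfectoid rings under products and completed tensor products.

We also need an elementary observation. In a product $W$ of valuation rings, any finite sequence can be written as
$$f_j=hu_j,\qquad(u_1,\dots,u_r)=W.\tag{4.1}$$
To see this, choose in each factor a member of the sequence that divides all the others. Use it as the component of $h$, and set the corresponding component of $u_j$ equal to $1$.

### 4.2 Proof of Theorem C(1)

The acyclic complex below is a variant of the twisted Koszul complex on a blowup that is used to prove Briançon–Skoda theorems. See especially [MMRS], which obtains a Briançon–Skoda containment for perfectoid rings.

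Put $J=(f)\subseteq R$ and fix $n$. For an $R$-algebra $B$, define
$$F_j(B)=J^{\,n(r-j)+1}K_j(f^n;B)\qquad(0\le j\le r).$$
The Koszul differential has entries in $J^n$. So $F(B)$ is a subcomplex of $K(f^n;B)$, functorial in $B$.

*Claim: $F(R^k)$ is acyclic for every $k\ge0$.*

The ring $B=R^k$ receives an $R$-algebra map from $R^0$. By (4.1), we can write $f_j=hu_j$ in $B$ with $(u)=B$, and then $JB=hB$. Multiplication by $h^{n(r-j)}$ in degree $j$ defines a surjective chain map
$$K(u^n;hB)\longrightarrow F(B).$$
By (P1), $B$ is reduced, so $h$ acts injectively on $hB$. Hence this chain map is an isomorphism. Its source is acyclic, because $u_1^n,\dots,u_r^n$ generate the unit ideal. This proves the claim.

Now consider the commutative square
$$\begin{array}{ccc}
F(R)&\longrightarrow&K(f^n;R)\\
\downarrow&&\downarrow\\
\operatorname{Tot}F(R^\bullet)&\longrightarrow&\operatorname{Tot}K(f^n;R^\bullet).
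\end{array}$$
The double complexes are bounded in the Koszul direction. So the right arrow is a quasi-isomorphism by (P2), and the lower left complex is acyclic by the claim. Therefore $F(R)\to K(f^n;R)$ is zero on homology.

The transition map sends $K_i(f^m;R)$ into $J^{i(m-n)}K_i(f^n;R)$. If $im>rn$, then $i(m-n)\ge n(r-i)+1$. Every $i$-cycle therefore maps to a cycle of $F(R)$, which is a boundary in $K(f^n;R)$. ∎

### 4.3 Proof of Theorem C(2)

A ring is *semihereditary* if its finitely generated ideals are projective. Its localizations at primes are then valuation rings. We use two classical finiteness theorems.

* **(V1)** A flat algebra of finite type over a valuation ring is finitely presented (Nagata; see [RG, I, Cor. 3.4.7]).
* **(V2)** A finitely presented algebra over a semihereditary ring is coherent [Gl, §7.3].

**Lemma 4.2.** *Let $W$ be a product of valuation rings, and let $S$ be a flat, finitely presented $W$-algebra. Then every sequence $f=(f_1,\dots,f_r)$ in $S$ is WPR.*

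*Proof.* Fix $i,n\ge1$. First suppose that $W$ is a single valuation ring. Here we adapt the Artin–Rees argument from the noetherian case.

Put $J=(f)$. The Rees algebra $\mathcal R=\bigoplus_kJ^k\subseteq S[X]$ is of finite type over $W$. It is torsion-free over $W$, hence flat. By (V1) and (V2), it is coherent.

Write $K=K(f^n;S)$, and let $Z\subseteq K_i$ be the module of cycles. Then
$$\bigoplus_k(Z\cap J^kK_i)=\ker(\mathcal R\otimes_SK_i\to\mathcal R\otimes_SK_{i-1})$$
is a finitely generated graded $\mathcal R$-module. So there is $c$ such that $Z\cap J^kK_i\subseteq J^{k-c}Z$ for all $k\ge c$.

The ideal $J^{rn}\subseteq(f^n)$ kills $H_i(K)$. Also, $K_i(f^m;S)$ maps into $J^{m-n}K_i$. Hence the transition map on $H_i$ vanishes for $m=n+c+rn$.

Now let $W$ be an arbitrary product of valuation rings. By (4.1), each finitely generated ideal of $W$ has the form $hW$. It is isomorphic to $\varepsilon W$, where $\varepsilon$ is the idempotent supported on the nonzero components of $h$. Thus $W$ is semihereditary, and $S$ is coherent by (V2).

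Consequently the modules
$$G_m=\operatorname{im}\bigl(H_i(f^m;S)\to H_i(f^n;S)\bigr)$$
form a decreasing sequence of finitely generated $S$-modules. For each prime $\mathfrak p$ of $W$, the first case gives $m$ with $(G_m)_{\mathfrak p}=0$. By finite generation, $\operatorname{Ann}_WG_m\not\subseteq\mathfrak p$. The increasing union $\bigcup_m\operatorname{Ann}_WG_m$ therefore lies in no prime. So it contains $1$, and some $G_m$ is zero. ∎

Now let $S$ be flat and finitely presented over the perfectoid ring $R$, and let $f$ be a sequence of length $r$ in $S$. For an $R$-algebra $C$, let $\mathcal H_i(C)$ denote the tower $\{H_i(f^n;S\otimes_RC)\}_n$.

We prove by descending induction on $i\ge1$ that $\mathcal H_i(C)$ is pro-zero for **every** perfectoid $R$-algebra $C$. This is trivial for $i>r$.

Choose $C\to C^\bullet$ as in (P2). Since $S$ is flat over $R$, the map
$$K(f^n;S\otimes_RC)\to\operatorname{Tot}K(f^n;S\otimes_RC^\bullet)$$
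is a quasi-isomorphism, naturally in $n$. Filter the target by cosimplicial degree. The resulting spectral sequence gives a finite filtration of the tower $\mathcal H_i(C)$ whose graded pieces are subquotients of the towers
$$\mathcal H_{i+k}(C^k),\qquad0\le k\le r-i .$$
The tower with $k=0$ is pro-zero by Lemma 4.2. Those with $k\ge1$ are pro-zero by the induction hypothesis, since each $C^k$ is perfectoid. Pro-zero towers are closed under subquotients and extensions, so $\mathcal H_i(C)$ is pro-zero. Taking $C=R$ finishes the proof. ∎

Flatness cannot be dropped. Let $V$ be a perfect valuation ring of characteristic $p$ and rank two. Choose a nonunit $y$ and $0\ne x\in\bigcap_ny^nV$. The elements $x/y^n$ show that $V/xV$ has unbounded $y$-torsion, so $(y)$ is not WPR in $V/xV$.

**Corollary 4.3.** *Let $(A,I)$ be a prism.*

1. *If its Frobenius splits, then every finitely generated ideal of $A$ is WPR.*
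2. *Suppose $A/I$ is the $p$-adic completion of a flat, finitely presented algebra $S$ over a perfectoid ring. Then every finitely generated ideal of $A$ containing $I+(p)$ is WPR.*

*Proof.* Part (1) follows from Lemma 4.1 and Theorem C.

In (2), the image of the ideal in $A/I=\widehat S$ is generated by $p$ and a finite sequence $f$ from $S$. By (P1) and flatness, the $p$-power torsion of $S$ is killed by $p$. Thus $\widehat S$ is also the derived completion, and $K(p^n;S)\to K(p^n;\widehat S)$ is a quasi-isomorphism. The sequence $(p,f)$ is WPR in $S$ by Theorem C(2), hence also in $\widehat S$. Now apply Theorem A(2). ∎

### 4.4 Optimality of the bound

Assume $p\equiv1\pmod r$, $1\le i\le r$, $m\ge n$ and $im\le rn$. The computation below is in the style of Fedder's criterion for $F$-purity.

Take indeterminates $a_{sj}$, for $1\le s\le i$ and $1\le j\le r$, and indeterminates $f_1,\dots,f_r$. Put
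$$P=\mathbb F_p(a_{sj})[f_1,\dots,f_r],\qquad g_s=\sum_ja_{sj}f_j^m,\qquad C=P/(g_1,\dots,g_i).$$
The $g_s$ are independent linear forms in $f_1^m,\dots,f_r^m$, so they form a regular sequence $g$ in $P$.

Let $R$ be the perfect closure of $C$. The element $z=\bigwedge_{s}\bigl(\sum_ja_{sj}e_j\bigr)$ is an $i$-cycle of $K(f^m;R)$. Suppose its image in $K(f^n;R)$ is a boundary. Raising all coefficients to a sufficiently large power $q$ of $p$ shows that
$$w_1\wedge\dots\wedge w_i,\qquad\text{where } w_s=\sum_ja_{sj}^qf_j^{(m-n)q}e_j,$$
is a boundary in $K(f^{nq};C)$.

Work in $K(f^{nq},g;P)$, whose additional generators $\epsilon_s$ satisfy $\partial\epsilon_s=g_s$. There $\partial w_s=g_s^q$, so
$$\zeta=\bigwedge_s\,(w_s-g_s^{q-1}\epsilon_s)$$
is a cycle. The quasi-isomorphism $K(f^{nq},g;P)\to K(f^{nq};C)$ sends $\zeta$ to $w_1\wedge\dots\wedge w_i$. Hence $\zeta$ is a boundary.

The image of $\zeta$ in $K(g;P/(f^{nq}))$ is $\pm(g_1\cdots g_i)^{q-1}\epsilon_1\wedge\dots\wedge\epsilon_i$. A boundary in top degree is zero, so
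$$(g_1\cdots g_i)^{q-1}\in(f_1^{nq},\dots,f_r^{nq}).\tag{4.2}$$

Put $v=(q-1)/r$. In $(g_1\cdots g_i)^{q-1}$, the monomial $\prod_{s,j}a_{sj}^v\prod_jf_j^{imv}$ has coefficient $\bigl((q-1)!/(v!)^r\bigr)^i$. Every base-$p$ digit of $v$ equals $(p-1)/r$, so adding $r$ copies of $v$ involves no carries. By Lucas's theorem, this coefficient is nonzero modulo $p$. But $imv\le n(q-1)<nq$, which contradicts (4.2).

So the transition map is nonzero on the class of $z$. This completes the proof of Theorem C. ∎

## 5. Proof of Theorem D

The proof of Theorem A(2) applies to any effective Cartier ideal, which gives the first positive case. For a regular sequence $d_1,\dots,d_s$, apply that case to the nonzerodivisor $d_j$ in $A/(d_1,\dots,d_{j-1})$, successively for $j=s,s-1,\dots,1$.

For the counterexample, keep the notation of §3. Put $S=\mathfrak S[[x]]$ with $\phi(x)=x^p$, and set
$$M_k=S/(p^2,px^k),\qquad M=\prod_{k\ge1}M_k,\qquad A=S\oplus M,$$
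where $M$ is an ideal of square zero. Define $\delta(s+\mu)=\delta(s)-s^{p-1}\mu$ for $s\in S$ and $\mu\in M$.

This is a $\delta$-structure. Indeed, for a free $S$-module $F$, the same formula is the $\delta$-structure on the $p$-torsion-free ring $S\oplus F$ attached to the Frobenius lift $s+\mu\mapsto\phi(s)$. The formula descends along any surjection $F\to M$.

As an $S$-module, $A$ is a product of finite, $t$-torsion-free modules. So $(A,tA)$ is a prism. It is bounded, because $p^2$ kills the $p$-power torsion of $A/tA$. Hence $\mathfrak a=(p,t)A$ is WPR. As a module, $A/\mathfrak a$ is a product of copies of $\mathbb F_p[[x]]$, so $x$ is a nonzerodivisor on it.

We claim that $\mathfrak a+(x)$ is not WPR. By Theorem A(2), and because $M_m$ is a direct summand of the $S$-module $A$, it suffices to show that
$$H_1(p^m,x^m;M_m/t^m)\to H_1(p^2,x^2;M_m/t)$$
is nonzero for every $m\ge2$.

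The cycle $p\,e_2$ maps to $px^{m-2}e_2$. The coefficient $px^{m-2}$ is nonzero in $M_m/t=\mathbb Z_p[[x]]/(p^2,px^m)$. On the other hand, the $e_2$-coefficient of any boundary lies in $p^2(M_m/t)=0$. So the map is nonzero. ∎
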